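\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\lra}{\longrightarrow}

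\title[Finitely generated Gorenstein projective modules]{A finitely generated Gorenstein projective module need not be finitely presented}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a countable commutative local domain and a Gorenstein projective module over it that has four generators and no finite presentation. This answers in the negative the question whether finitely generated Gorenstein projective modules are always finitely presented. The module is also Gorenstein flat, and over larger domains the number of relations can be any infinite cardinal. Its dual is a totally reflexive module of type $\FP_\infty$ that is not Gorenstein projective.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A module is Gorenstein projective if it is a module of cycles in an acyclic complex of projective modules that stays acyclic under $\Hom(-,P)$ for every projective module $P$. Enochs and Jenda \cite{EJ95} made this definition to extend the modules of G-dimension zero of Auslander and Bridger \cite{AB69} beyond the noetherian setting. Over a noetherian ring the two notions agree for finitely generated modules, and the complex can then be built from finitely generated free modules. This is what places such modules in the singularity category studied by Buchweitz \cite{Buc86}.

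A finitely generated projective module is finitely presented over every ring. The Gorenstein counterpart of this basic fact would be the implication
\begin{equation}\tag{$\ast$}
\text{finitely generated and Gorenstein projective}\ \Longrightarrow\ \text{finitely presented}\:.
\end{equation}
It holds over coherent rings, since such a module embeds in a free module of finite rank. Bennis and Mahdou \cite{BM07} proved it for strongly Gorenstein projective modules. Gao and Wang \cite{GW14} showed that commutative Gorenstein hereditary rings are coherent, which amounts to $(\ast)$ for these rings. Wang, Qiao, and Kim \cite{WQK16} established it over commutative rings whose modules of type $\FP_\infty$ have finite Gorenstein projective dimension. To our knowledge, the general case has remained open. The Gorenstein projective modules that are not Gorenstein flat, recently found by Zhang \cite{Zha26}, live over coherent rings and do not bear on it.

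The purpose of this paper is to show that $(\ast)$ fails, already over countable commutative domains.

\begin{thm*}
Let $k$ be a field and $\kappa\geqslant |k|$ an infinite cardinal. There exist a commutative local domain $R$ of cardinality $\kappa$ with residue field $k$ and an $R$-module $G$ with four generators such that $G$ is Gorenstein projective and Gorenstein flat, and every presentation of $G$ has at least $\kappa$ relations.
\end{thm*}

\noindent
A more precise statement is Theorem~\ref{thm:main}. It shows that $(\ast)$ is not rescued by the stronger notion of Gorenstein AC-projectivity of Bravo, Gillespie, and Hovey \cite{BGH14}. It also follows that the conditions of Auslander and Bridger do not imply Gorenstein projectivity, even for modules of type $\FP_\infty$; see Corollary~\ref{cor:dual}.

The idea is to find a complex of finitely generated free modules whose dual is acyclic and whose own homology is a single large module that admits no homomorphisms or extensions into flat modules. The image of a suitable differential is then Gorenstein projective, and the homology survives as a quotient of its module of relations. That a complex and its dual can behave differently over a commutative ring was shown by Jorgensen and \c{S}ega \cite{JS06}. We obtain the asymmetry by adjoining generic solutions of linear equations, in the spirit of Hochster's modifications \cite{Hoc75}, but we carry out the process inside a field.

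Section~\ref{sec:planes} contains the linear algebra. In Section~\ref{sec:tac} it is turned into a totally acyclic complex over a domain, together with a module that has homology against it in exactly one degree. In Section~\ref{sec:regular} we enlarge the domain so that this homology is annihilated by an infinite regular sequence. The theorem and its consequences are proved in Section~\ref{sec:main}.
\begin{equation*}
* \ \ * \ \ *
\end{equation*}
\noindent
All rings are commutative. We fix a field $k$ and an infinite cardinal $\kappa\geqslant|k|$. Complexes are indexed homologically, and $(-)^*$ denotes the dual with values in the ring under consideration. A module is of type $\FP_n$ if it has a projective resolution that is finitely generated in degrees $0,\dots,n$, and of type $\FP_\infty$ if it has one that is finitely generated in all degrees. A module is \emph{Gorenstein flat} if it is a module of cycles in an acyclic complex of flat modules that stays acyclic under $I\otimes-$ for every injective module $I$. Vectors are columns, $y^\tp$ is the transpose of $y$, and orthogonal complements refer to the standard bilinear form. A \emph{plane} is a $2$-dimensional linear subspace.

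\section{Generic planes}
\label{sec:planes}

\noindent
For $i\in\ZZ$ let $\Theta_i$ be a $2\times2$ matrix of indeterminates, and let $L_0$ be the field of rational functions over $k$ in all their entries. Let $Z_i\subseteq L_0^4$ be the graph of $\Theta_i\colon L_0^2\to L_0^2$, and set
\[
\calZ=\{Z_i,\ Z_i^\perp\mid i\in\ZZ\}\:.
\]
Let $M_i$ be the space of $4\times4$ matrices with columns in $Z_{i-1}$ and rows in $Z_i^\perp$. We use the same symbols for the spaces obtained from these by extension of the field.

\begin{lem}
\label{lem:rigid}
Let $Z$ be a plane in $\calZ$.
\begin{enumerate}
\item[(a)] One has $k^4\cap Z=0$.
\item[(b)] Let $Y\in\calZ$, and let $C\colon k^4\to k^4$ be a linear map whose extension to $L_0$ sends $Y$ into $Z$. If $Y=Z$, then $C$ is a scalar; otherwise $C=0$.
\item[(c)] Let $C\colon k^{4\times4}\to k^4$ be a linear map whose extension to $L_0$ sends $M_i$ into $Z$. If $Z=Z_{i-1}$, then $C(y)=yc$ for some $c\in k^4$. If $Z=Z_i^\perp$, then $C(y)=y^\tp c$ for some $c\in k^4$. In all other cases $C=0$.
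\end{enumerate}
\end{lem}

\begin{proof}
Any finitely many of the planes $Z_j$ define the generic point of a product of Grassmannians over $k$. Each containment in the statement is a closed condition on such a product. It therefore persists when the $Z_j$ are replaced by arbitrary planes in $\bar k^4$, where $\bar k$ is an algebraic closure of $k$. Under these replacements every member of $\calZ$ runs through all planes, and two distinct members either vary independently or are orthogonal complements of each other.

(a): No non-zero vector lies in every plane.

(b): Fix $v\ne0$ in $\bar k^4$. One has $Cv\in Z$ whenever $v\in Y$. If $Z=Y$, then $Cv$ lies in every plane through $v$, so it is a multiple of $v$; as $v$ is arbitrary, $C$ is a scalar. If $Z=Y^\perp$, then $Cv$ is orthogonal to every plane through $v$, so $Cv=0$. If $Z$ varies independently of $Y$, then $Cv$ lies in every plane, so again $Cv=0$.

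(c): Fix non-zero vectors $v,w\in\bar k^4$. The planes $Z_{i-1}$ and $Z_i^\perp$ vary independently, and $C(vw^\tp)$ belongs to $Z$ whenever $v\in Z_{i-1}$ and $w\in Z_i^\perp$. The argument for (b) yields $C(vw^\tp)=0$ unless $Z$ is $Z_{i-1}$ or $Z_i^\perp$. For $Z=Z_{i-1}$ it shows that $v\mapsto C(vw^\tp)$ is multiplication by a scalar. That scalar is linear in $w$, so it equals $w^\tp c$ for some vector $c$. Thus one has $C(y)=yc$, and $c$ is in $k^4$ as $C$ is defined over $k$. The case $Z=Z_i^\perp$ is symmetric.
\end{proof}

\begin{dfn}
A \emph{pair} $(L,U)$ consists of a field $L\supseteq L_0$ and a $k$-subspace $U\subseteq L$. For $Z\in\calZ$ set
\[
Z(U)=U^4\cap Z\:.
\]
This $k$-vector space does not change when $L$ alone is enlarged. The pair is \emph{saturated} if $U^4+Z=L^4$ holds for every $Z\in\calZ$.
\end{dfn}

\begin{con}
\label{con:adjoin}
Let $(L,U)$ be a pair, $Y\subseteq L^m$ a subspace with basis $\eta_1,\dots,\eta_r$, and $y_0$ a vector in $L^m$. With new indeterminates $s_1,\dots,s_r$ set
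\[
L'=L(s_1,\dots,s_r)\qquad\text{and}\qquad y=y_0+s_1\eta_1+\dots+s_r\eta_r\:,
\]
and let $U'$ be the $k$-span of $U$ and the coordinates of $y$. We say that $(L',U')$ is obtained by \emph{adjoining a generic point} of $y_0+Y$.

Every element of $(U')^4$ has the form $w+Cy$ with $w\in U^4$ and $C\colon k^m\to k^4$ linear. The planes in $\calZ$ are defined over $L$, and $1,s_1,\dots,s_r$ are linearly independent over $L$. For $Z\in\calZ$ one therefore has
\begin{equation}
\label{eq:test}
w+Cy\in Z\quad\Longleftrightarrow\quad CY\subseteq Z\ \text{ and }\ w+Cy_0\in Z\:.
\end{equation}
\end{con}

\begin{lem}
\label{lem:saturate}
For every pair $(L,U)$ there is a saturated pair $(L',U')$ with $L\subseteq L'$, $U\subseteq U'$, and $|L'|=|L|$, such that $Z(U')=Z(U)$ holds for every $Z\in\calZ$.
\end{lem}

\begin{proof}
Let $Y\in\calZ$ and $y_0\in L^4$ be such that $y_0\notin U^4+Y$. Adjoin a generic point $y$ of $y_0+Y$ to get a pair $(L_1,U_1)$; then $y_0$ belongs to $U_1^4+Y$. Consider an element $w+Cy$ of $Z(U_1)$. For $Z\ne Y$, it follows from \eqref{eq:test} and Lemma~\ref{lem:rigid}(b) that $C$ is zero. For $Z=Y$, the map $C$ is a scalar $c$ with $w+cy_0\in Y$, and the choice of $y_0$ forces $c=0$. Thus $Z(U_1)=Z(U)$ holds for all $Z\in\calZ$.

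Well-order $\calZ\times L^4$ and treat its elements $(Y,y_0)$ in turn. Perform the step above if its hypothesis holds for the current pair, do nothing if it does not, and take unions at limit stages. This yields a pair $(L^+,U^+)$ with $|L^+|=|L|$ such that $Z(U^+)=Z(U)$ and $L^4\subseteq(U^+)^4+Z$ hold for all $Z\in\calZ$. Repeat this procedure countably many times and take the union.
\end{proof}

\begin{prp}
\label{prp:data}
There exist a field $L\supseteq L_0$ of cardinality $\kappa$, saturated pairs $(L,V)$ and $(L,W)$, and $4\times4$ matrices $d_i$ with entries in $V$, such that the following assertions hold for all $i\in\ZZ$.
\begin{enumerate}
\item[(a)] As a map on $L^4$, the matrix $d_i$ has kernel $Z_i$ and image $Z_{i-1}$, and $d_i^\tp$ has kernel $Z_{i-1}^\perp$ and image $Z_i^\perp$.
\item[(b)] One has $Z_{i-1}(V)=d_ik^4$ and $Z_i^\perp(V)=d_i^\tp k^4$.
\item[(c)] The space $Z_1(W)$ has dimension $\kappa$, and $Z(W)=0$ holds for every other $Z\in\calZ$.
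\end{enumerate}
\end{prp}

\begin{proof}
Start from $(L_0,0)$ and adjoin, one index $i$ at a time, a generic point $d_i$ of $M_i$. The matrix $d_i$ has rank $2$, which gives (a). By \eqref{eq:test} and Lemma~\ref{lem:rigid}(c), the step with index $i$ adds $d_ik^4$ to $Z_{i-1}(-)$, adds $d_i^\tp k^4$ to $Z_i^\perp(-)$, and leaves the other spaces $Z(-)$ unchanged. The union is a pair $(L_1,V_1)$ that satisfies (b).

Next start from $(L_1,0)$ and successively adjoin $\kappa$ generic points of $Z_1$. By \eqref{eq:test} and Lemma~\ref{lem:rigid}(b), each step adds one new basis vector to $Z_1(-)$ and changes no other space $Z(-)$. The union is a pair $(L_2,W_1)$ that satisfies (c), and $L_2$ has cardinality $\kappa$.

Finally, beginning with $L_2$, apply Lemma~\ref{lem:saturate} alternately to the two subspaces, each time in the field produced by the previous application. After countably many steps the unions form saturated pairs $(L,V)$ and $(L,W)$, and (b) and (c) still hold.
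\end{proof}

\section{A totally acyclic complex over a domain}
\label{sec:tac}

\noindent
We keep the data from Proposition~\ref{prp:data}. Inside the polynomial ring $L[t]$ consider
\[
A=k\oplus Vt\oplus Lt^2\oplus Lt^3\oplus\cdots\qquad\text{and}\qquad
E=W\oplus Lt\oplus Lt^2\oplus\cdots\:.
\]
The first is a graded domain of cardinality $\kappa$, and the second is a graded $A$-module. Write $\fn$ for the ideal of $A$ generated by the elements of positive degree. As $d_id_{i+1}=0$ holds, there is a complex of free $A$-modules
\[
T\ =\ \cdots\lra A^4\xrightarrow{\ td_{i+1}\ }A^4\xrightarrow{\ td_i\ }A^4\lra\cdots
\]
with differential $td_i\colon T_i\to T_{i-1}$.

\begin{prp}
\label{prp:T}
The complexes $T$, $T^*$, and $T^*\otimes_AE$ are acyclic. The homology of $T\otimes_AE$ is concentrated in degree $1$, and $\HH_1(T\otimes_AE)$ is isomorphic to $(A/\fn)^{(\kappa)}$.
\end{prp}

\begin{proof}
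The differentials raise the degree in $t$ by one, so we compare cycles and boundaries in each $t$-degree. The cycles in $T_i$ are as follows.
\begin{itemize}
\item In $t$-degree $0$ they form $k^4\cap Z_i$, which is zero by Lemma~\ref{lem:rigid}(a).
\item In $t$-degree $1$ they form $Z_i(V)=d_{i+1}k^4$.
\item In $t$-degree $2$ they form $Z_i=d_{i+1}(V^4+Z_{i+1})=d_{i+1}V^4$, by saturation.
\item In higher $t$-degrees they form $Z_i=d_{i+1}L^4$.
\end{itemize}
In every case they are boundaries, so $T$ is acyclic. The same computation, with $Z_i^\perp$ and $d_i^\tp$ in place of $Z_i$ and $d_{i+1}$, applies to $T^*$.

As $(L,W)$ is saturated, the last two items carry over to show that $T\otimes_AE$ and $T^*\otimes_AE$ have no homology in positive $t$-degrees. In $t$-degree $0$ there are no non-zero boundaries, and the cycles form $Z_i(W)$ and $Z_i^\perp(W)$, respectively. The claims now follow from Proposition~\ref{prp:data}(c); the homology is annihilated by $\fn$ because it lies in a single $t$-degree.
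\end{proof}

\begin{rmk}
\label{rmk:neutral}
If $J$ is a flat or an injective $A$-module, then $T\otimes_AJ$ and $T^*\otimes_AJ$ are acyclic. In the injective case this follows from the isomorphisms $T\otimes_AJ\cong\Hom_A(T^*,J)$ and $T^*\otimes_AJ\cong\Hom_A(T,J)$.
\end{rmk}

\begin{rmk}
\label{rmk:tor}
One has $\Tor^A_j(k,k)\ne0$ for every $j\geqslant0$. Otherwise the minimal graded free resolution of $k$ would be finite. That is impossible, since the entries of $td_i$ lie in $\fn$, and so $\Tor^A_j(\coker(td_1),k)\cong k^4$ holds for all $j\geqslant 0$.
\end{rmk}

\section{An infinite regular sequence}
\label{sec:regular}

\noindent
Set $B=A[x_1,x_2,\dots]$. A module $M$ over a ring that contains $x_1,\dots,x_n$ is called \emph{$n$-regular} if the Koszul homology $\HH_i(x_1,\dots,x_m;M)$ vanishes for all $i\geqslant1$ and $m\leqslant n$. Equivalently, $x_m$ acts injectively on $M/(x_1,\dots,x_{m-1})M$ for every $m\leqslant n$. We call $M$ \emph{regular} if it is $n$-regular for all $n$. These properties pass to products, direct summands, direct limits, extensions, and kernels of surjections between modules that have them.

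\begin{lem}
\label{lem:F}
There is a regular $B$-module $F$ of cardinality at most $\kappa$ such that $T^*\otimes_AF$ is acyclic, the homology of $T\otimes_AF$ is concentrated in degree $1$, and $\HH_1(T\otimes_AF)$ is isomorphic to $(B/(\fn,x_1,x_2,\dots))^{(\kappa)}$.
\end{lem}

\begin{proof}
Set $B_n=A[x_1,\dots,x_n]$, and let $C$ stand for either $T$ or $T^*$. We construct a chain $E=F_0\subseteq F_1\subseteq\cdots$ with these properties: $F_n$ is an $n$-regular $B_n$-module; the inclusion $F_{n-1}\subseteq F_n$ is $B_{n-1}$-linear and induces an isomorphism
\begin{equation}
\label{eq:same}
\HH(C\otimes_AF_{n-1})\cong\HH(C\otimes_AF_n)\:;
\end{equation}
and $x_n$ annihilates $\HH(C\otimes_AF_n)$.

Suppose that $M=F_{n-1}$ has been constructed. Set $J=\Hom_k(A,M)$, where $A$ acts through the first argument and $x_1,\dots,x_{n-1}$ act through the second. As an $A$-module, $J$ is injective. The map $\iota\colon M\to J$ given by $\iota(f)(a)=af$ is $B_{n-1}$-linear, and evaluation at $1$ is a $k[x_1,\dots,x_{n-1}]$-linear left inverse. Over this polynomial ring, $J$ is a product of copies of $M$ and $J/\iota(M)$ is a direct summand of $J$. Hence $J/\iota(M)$ is $(n-1)$-regular.

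Define $F_n$ by the exact sequence of $B_n$-modules
\begin{equation}
\label{eq:cone}
0\lra M[x_n]\xrightarrow{\ (x_n,\,\iota)\ }M[x_n]\oplus J[x_n]\lra F_n\lra0\:.
\end{equation}
The inclusion of the first summand induces an exact sequence
\[
0\lra M[x_n]\lra F_n\lra(J/\iota(M))[x_n]\lra0\:.
\]
Its outer terms are $n$-regular, so $F_n$ is $n$-regular and contains $M$. The complex $C\otimes_AJ[x_n]$ is acyclic by Remark~\ref{rmk:neutral}, and $x_n$ acts injectively on $\HH(C\otimes_AM)[x_n]$. The long exact sequence associated to \eqref{eq:cone} therefore identifies $\HH(C\otimes_AF_n)$ with the cokernel of this action. This completes the induction step.

The union $F_\infty$ of the chain is a regular $B$-module. By \eqref{eq:same} the inclusion $E\subseteq F_\infty$ induces an isomorphism $\HH(C\otimes_AE)\cong\HH(C\otimes_AF_\infty)$, and every $x_n$ annihilates this homology.

It remains to reduce the cardinality. Every subset of cardinality at most $\kappa=|B|$ of a $B$-module is contained in a pure submodule of cardinality at most $\kappa$; see \cite[Lem.~5.3.12]{EJ00}. Let $F\subseteq F_\infty$ be such a submodule containing $E$. For each complex $D$ of finitely generated free $B$-modules, purity makes the map $\HH(D\otimes_BF)\to\HH(D\otimes_BF_\infty)$ injective. Applied to Koszul complexes, this shows that $F$ is regular. Applied to $C\otimes_AB$, it shows that both maps in
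\[
\HH(C\otimes_AE)\lra\HH(C\otimes_AF)\lra\HH(C\otimes_AF_\infty)
\]
are bijective. Now invoke Proposition~\ref{prp:T}.
\end{proof}

\begin{prp}
\label{prp:X}
There exist a local domain $(R,\fm,k)$ of cardinality $\kappa$ that contains $B$, and a complex $X$ of free $R$-modules of rank $4$, with the following properties.
\begin{enumerate}
\item[(a)] The elements $x_1,x_2,\dots$ belong to $\fm$, and $R$ is regular as a $B$-module.
\item[(b)] The complex $X^*$ is acyclic.
\item[(c)] One has $\HH_i(X)=0$ for $i\ne0$ and $\HH_0(X)\cong k^{(\kappa)}$.
\item[(d)] One has $\Tor^R_j(k,k)\ne0$ for all $j\geqslant0$.
\end{enumerate}
\end{prp}

\begin{proof}
With $F$ as in Lemma~\ref{lem:F}, choose an exact sequence of $B$-modules
\[
0\lra N\lra B^{(\kappa)}\lra F\lra0\:.
\]
The module $N$ is regular. By Remark~\ref{rmk:neutral} there are $B$-linear isomorphisms
\[
\HH_i(C\otimes_AN)\cong\HH_{i+1}(C\otimes_AF)
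\]
for $C=T$ and $C=T^*$. Let $K$ be the field of rational functions in $\kappa$ variables over the fraction field of $B$. The module $B^{(\kappa)}$, and hence $N$, embeds in $K$. Thus
\[
S=B\oplus Nu\oplus Ku^2\oplus Ku^3\oplus\cdots
\]
is a subring of the polynomial ring $K[u]$, so it is a domain of cardinality $\kappa$.

The modules $B$ and $K$ are flat over $B$ and over $A$. It follows that $S$ is a regular $B$-module and that $\HH(C\otimes_AS)=\HH(C\otimes_AN)u$ holds. In particular, $T^*\otimes_AS$ is acyclic, and $T\otimes_AS$ has homology only in degree $0$, where it is a $k$-vector space of dimension $\kappa$. This homology lies in $u$-degree $1$, so elements of positive $u$-degree annihilate it. Hence it is annihilated by the kernel $\mathfrak{p}$ of the composite
\[
S\xrightarrow{\ u\mapsto0\ }B\xrightarrow{\ x_n\mapsto0\ }A\lra k\:.
\]

Set $R=S_{\mathfrak{p}}$ and $X=T\otimes_AR$. Parts (a)--(c) follow from exactness of localization. The canonical map $A\to A_\fn$ factors through $R$, so $\Tor^A_j(k,k)$ is a retract of $\Tor^R_j(k,k)$. Now (d) follows from Remark~\ref{rmk:tor}.
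\end{proof}

\section{The module and its dual}
\label{sec:main}

\noindent
Following \cite{BGH14}, a module $Q$ is called \emph{level} if $\Tor_i(M,Q)=0$ holds for all $i>0$ and all modules $M$ of type $\FP_\infty$. A module is \emph{Gorenstein AC-projective} if it is a module of cycles in an acyclic complex of projective modules that stays acyclic under $\Hom(-,Q)$ for every level module $Q$. Flat modules are level, so Gorenstein AC-projective modules are Gorenstein projective. The character module $I^+=\Hom_\ZZ(I,\mathbb{Q}/\ZZ)$ of an injective module $I$ is level as well, because $\Tor_i(M,I^+)\cong\Ext^i(M,I)^+$ holds for $M$ of type $\FP_\infty$.

From here through Corollary~\ref{cor:dual}, let $R$ and $X$ be as in Proposition~\ref{prp:X}, and let $G$ be the image of the differential $\partial_0\colon X_0\to X_{-1}$.

\begin{thm}
\label{thm:main}
The $R$-module $G$ is generated by four elements and has the following properties.
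\begin{enumerate}
\item[(a)] It is Gorenstein AC-projective and Gorenstein flat; in particular, it is Gorenstein projective.
\item[(b)] One has $\dim_k\Tor^R_i(G,k)=\kappa$ for every $i\geqslant1$. In particular, every presentation of $G$ has at least $\kappa$ relations.
\end{enumerate}
\end{thm}

\begin{proof}
Set $H=\HH_0(X)\cong k^{(\kappa)}$ and $D=\coker\partial_1$. The part of $X$ in non-negative degrees is a free resolution of $D$, and there is an exact sequence
\begin{equation}
\label{eq:HDG}
0\lra H\lra D\lra G\lra0\:.
\end{equation}

(a): Let $Q$ be a level module. The cokernels of the differentials in the acyclic complex $X^*$ are of type $\FP_\infty$, so $\Hom_R(X,Q)\cong X^*\otimes_RQ$ is acyclic. The Koszul complex on $x_1,\dots,x_n$ is a finite free resolution of $R/(x_1,\dots,x_n)$, so $Q$ is regular. As every $x_n$ annihilates $H$, Rees' lemma \cite[Lem.~1.2.4]{BH98}, which holds over any ring, yields
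\[
\Ext^i_R(H,Q)\cong\Hom_R(H,Q/(x_1,\dots,x_i)Q)\qquad\text{for all }i\geqslant0\:.
\]
The right-hand side vanishes, since $x_{i+1}$ is zero on the first argument and injective on the second. Now \eqref{eq:HDG} shows that the canonical maps
\begin{equation}
\label{eq:ext}
\Ext^i_R(G,Q)\lra\Ext^i_R(D,Q)
\end{equation}
are isomorphisms for all $i\geqslant0$.

Extend the surjection $X_0\to G$ to a free resolution of $G$, and splice it with the part of $X$ in negative degrees. This gives a complex $P$ of free modules that agrees with $X$ in non-positive degrees. It is acyclic, as $\HH_i(X)=0$ holds for $i<0$, and $G$ is its module of cycles in degree $-1$. We compare $\Hom_R(P,Q)$ with the acyclic complex $\Hom_R(X,Q)$ at the terms coming from $P_i$ and $X_i$.
\begin{itemize}
\item For $i<0$ they have the same cycles and the same boundaries.
\item For $i=0$ they have the same boundaries, and their cycles, $\Hom_R(G,Q)$ and $\Hom_R(D,Q)$, coincide by \eqref{eq:ext}.
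\item For $i>0$ their homology modules are $\Ext^i_R(G,Q)$ and $\Ext^i_R(D,Q)$, which are isomorphic by \eqref{eq:ext}.
\end{itemize}
Thus $\Hom_R(P,Q)$ is acyclic, and $G$ is Gorenstein AC-projective. For an injective module $I$, the complex $(I\otimes_RP)^+\cong\Hom_R(P,I^+)$ is acyclic. Hence $I\otimes_RP$ is acyclic, and $G$ is Gorenstein flat.

(b): For $i\geqslant1$ the sequence \eqref{eq:HDG} induces an exact sequence
\[
\Tor^R_i(G,k)\lra\Tor^R_{i-1}(k,k)^{(\kappa)}\lra\Tor^R_{i-1}(D,k)\:.
\]
The last term has dimension at most $4$, and the middle term has dimension at least $\kappa$ by Proposition~\ref{prp:X}(d). Thus $\Tor^R_i(G,k)$ has dimension at least $\kappa$, and equality holds because $R$ has cardinality $\kappa$. For every free presentation $F_1\to F_0\to G\to0$, the space $\Tor^R_1(G,k)$ is a subquotient of $F_1\otimes_Rk$, so $F_1$ has rank at least $\kappa$.
\end{proof}

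No finite portion of a resolution controls the remainder.

\begin{cor}
For every $n\geqslant0$ there is a Gorenstein projective $R$-module of type $\FP_n$ that is not of type $\FP_{n+1}$.
\end{cor}

\begin{proof}
The image of $\partial_{-n}$ is a module of cycles in the complex $P$ from the proof above. It has a free resolution that starts with $X_0\to\cdots\to X_{-n}$, and its $\Tor_{n+1}^R$ with $k$ is $\Tor^R_1(G,k)$, which has infinite dimension.
\end{proof}

By Kaplansky's theorem, projective modules are direct sums of countably presented modules. For Gorenstein projective modules there is no bound of this kind that is independent of the ring, even if one allows transfinite extensions.

\begin{cor}
Let $\lambda\leqslant\kappa$ be an infinite regular cardinal. The module $G$ is not a transfinite extension of modules that have presentations with fewer than $\lambda$ generators and relations.
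\end{cor}

\begin{proof}
In such a transfinite extension, every finite subset lies in a submodule that has a presentation with fewer than $\lambda$ generators and relations; this is part of Hill's lemma \cite[Thm.~7.10]{GT12}. Applied to a finite generating set of $G$, this contradicts Theorem~\ref{thm:main}(b).
\end{proof}

Estrada, Gillespie, and P\'erez \cite{EGP26} attach to an arbitrary ring a singularity category built from modules of type $\FP_\infty$. In contrast to the noetherian case, these modules do not account for the finitely generated Gorenstein projective ones, even up to shifts and direct summands.

\begin{cor}
In the Verdier quotient $\mathsf{D}_{\mathrm b}(\mathsf{Mod}\,R)/\mathsf{K}_{\mathrm b}(\mathsf{Prj}\,R)$, the module $G$ does not belong to the thick subcategory generated by the modules of type $\FP_\infty$.
\end{cor}

\begin{proof}
The bounded complexes $M$ with $\Tor^R_i(M,k)$ of finite dimension for $i\gg0$ form a thick subcategory of $\mathsf{D}_{\mathrm b}(\mathsf{Mod}\,R)$. It contains $\mathsf{K}_{\mathrm b}(\mathsf{Prj}\,R)$, so it is the preimage of a thick subcategory of the quotient. It contains all modules of type $\FP_\infty$, and by Theorem~\ref{thm:main}(b) it does not contain $G$.
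\end{proof}

The next lemma is well known. We include the argument, which shows that the failure of $(\ast)$ affects only one half of a complete resolution.

\begin{lem}
\label{lem:dual}
Over any ring, the dual of a finitely generated Gorenstein projective module is of type $\FP_\infty$.
\end{lem}

\begin{proof}
Such a module $M$ embeds in a free module with Gorenstein projective cokernel, and its image lies in a free direct summand $F$ of finite rank. Direct summands of Gorenstein projective modules are Gorenstein projective by a result of Holm \cite[Thm.~2.5]{Hol04}. Hence $F/M$ is finitely generated and Gorenstein projective, and the sequence $0\to(F/M)^*\to F^*\to M^*\to0$ is exact. Iterate with $F/M$ in place of $M$.
\end{proof}

A module $M$ is \emph{totally reflexive} if it satisfies the conditions from \cite{AB69}: the biduality map $M\to M^{**}$ is bijective, and $\Ext^i_R(M,R)=0=\Ext^i_R(M^*,R)$ holds for all $i>0$.

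\begin{cor}
\label{cor:dual}
The module $G^*$ is totally reflexive and of type $\FP_\infty$, but it is not Gorenstein projective.
\end{cor}

\begin{proof}
As $P^*$ is acyclic, the complex $\cdots\to X_{-2}^*\to X_{-1}^*$ is a free resolution of $G^*$. Its dual is $X_{-1}\to X_{-2}\to\cdots$, whose only homology is $G$. Thus $G\to G^{**}$ is bijective and $\Ext^i_R(G^*,R)=0$ holds for $i>0$. It follows that $G^*$ is reflexive, and $\Ext^i_R(G^{**},R)\cong\Ext^i_R(G,R)$ vanishes for $i>0$. If $G^*$ were Gorenstein projective, then $G\cong G^{**}$ would be of type $\FP_\infty$ by Lemma~\ref{lem:dual}, contrary to Theorem~\ref{thm:main}.
\end{proof}

We close with a result that explains why the step taken in Section~\ref{sec:regular} is needed.

\begin{prp}
Let $(S,\mathfrak{q},\ell)$ be a local ring with a finite, possibly empty, regular sequence $\boldsymbol{y}$ such that $S/(\boldsymbol{y})$ has non-zero socle. For every finitely generated Gorenstein projective $S$-module $M$, the space $\Tor_1^S(M,\ell)$ has finite dimension. If $S$ is perfect, then every such module is of type $\FP_\infty$.
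\end{prp}

\begin{proof}
Set $N=S/(\boldsymbol{y})$ and choose an embedding $\ell\subseteq N$. The module $N^{(\NN)}$ has finite projective dimension, so $\Ext^1_S(M,N^{(\NN)})$ vanishes. Hence the connecting map
\[
\Hom_S(M,(N/\ell)^{(\NN)})\lra\Ext^1_S(M,\ell^{(\NN)})\cong\Hom_\ell(\Tor_1^S(M,\ell),\ell^{(\NN)})
\]
is surjective. As $M$ is finitely generated, each homomorphism on the left has its image in a finite subsum. By naturality the same holds for each linear map on the right, so $\Tor_1^S(M,\ell)$ has finite dimension.

A perfect local ring has non-zero socle, and every non-zero module $U$ over it satisfies $\mathfrak{q}U\ne U$. Thus the kernel of a surjection onto $M$ from a free module of finite rank is finitely generated. It is again Gorenstein projective, see \cite[Thm.~2.5]{Hol04}, and the last claim follows by induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB69} Maurice Auslander and Mark Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc., no.~94, American Mathematical Society, Providence, RI, 1969.

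\bibitem{BM07} Driss Bennis and Najib Mahdou, \emph{Strongly Gorenstein projective, injective, and flat modules}, J. Pure Appl. Algebra \textbf{210} (2007), 437--445.

\bibitem{BGH14} Daniel Bravo, James Gillespie, and Mark Hovey, \emph{The stable module category of a general ring}, preprint, 2014, arXiv:1405.5768.

\bibitem{BH98} Winfried Bruns and J\"urgen Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge Stud. Adv. Math., vol.~39, Cambridge University Press, Cambridge, 1998.

\bibitem{Buc86} Ragnar-Olaf Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate-cohomology over Gorenstein rings}, manuscript, University of Hannover, 1986.

\bibitem{EJ95} Edgar E. Enochs and Overtoun M. G. Jenda, \emph{Gorenstein injective and projective modules}, Math. Z. \textbf{220} (1995), 611--633.

\bibitem{EJ00} Edgar E. Enochs and Overtoun M. G. Jenda, \emph{Relative homological algebra}, de Gruyter Exp. Math., vol.~30, Walter de Gruyter, Berlin, 2000.

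\bibitem{EGP26} Sergio Estrada, James Gillespie, and Marco A. P\'erez, \emph{$\mathrm{FP}_\infty$-regular rings, chain complex conditions and singularity categories}, preprint, 2026, arXiv:2612.23240.

\bibitem{GW14} Zenghui Gao and Fanggui Wang, \emph{All Gorenstein hereditary rings are coherent}, J. Algebra Appl. \textbf{13} (2014), 1350140.

\bibitem{GT12} R\"udiger G\"obel and Jan Trlifaj, \emph{Approximations and endomorphism algebras of modules}, second ed., de Gruyter Exp. Math., vol.~41, Walter de Gruyter, Berlin, 2012.

\bibitem{Hoc75} Melvin Hochster, \emph{Topics in the homological theory of modules over commutative rings}, CBMS Regional Conf. Ser. in Math., no.~24, American Mathematical Society, Providence, RI, 1975.

\bibitem{Hol04} Henrik Holm, \emph{Gorenstein homological dimensions}, J. Pure Appl. Algebra \textbf{189} (2004), 167--193.

\bibitem{JS06} David A. Jorgensen and Liana M. \c{S}ega, \emph{Independence of the total reflexivity conditions for modules}, Algebr. Represent. Theory \textbf{9} (2006), 217--226.

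\bibitem{WQK16} Fanggui Wang, Lei Qiao, and Hwankoo Kim, \emph{Super finitely presented modules and Gorenstein projective modules}, Comm. Algebra \textbf{44} (2016), 4056--4072.

\bibitem{Zha26} Chencheng Zhang, \emph{Commutative coherent rings with $\mathcal{GP}\not\subseteq\mathcal{GF}$}, preprint, 2026, arXiv:2608.17748.

\end{thebibliography}

\end{document}
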